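\documentclass{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\gd}{\bar\partial}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal A}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\DeclareMathOperator*{\esssup}{ess\,sup}

\title[A short proof of global existence]
{A short proof of global existence for a system of quasi-linear wave
equations in $3$D satisfying the weak null condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Hidano and Zha provides global solutions to a weakly null
system of quasi-linear wave equations in three space dimensions, for small
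data of low regularity and mild decay. We prove it, with all its energy and
space-time bounds, from one multiplier identity and one product inequality on
spherical shells. The main point is to divide space at distance $t^{3/4}$ from
the light cone. No trace inequality and no point-wise decay of the tangential
derivatives is then required.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with small solutions $u=(u_1,u_2)$ of
\begin{equation}\label{sys}
\Box u_i+\sum_{k=1}^2G_i^{ki,\alpha\beta\gamma}
(\pa_\gamma u_k)(\pa^2_{\alpha\beta}u_i)
+\sum_{1\le k\le l\le2}H_i^{kl,\alpha\beta}(\pa_\alpha u_k)(\pa_\beta u_l)=0,
\quad i=1,2,
\end{equation}
in $(0,\infty)\times\R^3$, with $(u_i,\pa_tu_i)=(f_i,g_i)$ at $t=0$.
We write $\Box=\pa_t^2-\Delta$ and $\pa=(\pa_0,\dots,\pa_3)=(\pa_t,\nabla)$,
and we sum repeated Greek indices from $0$ to $3$. The coefficients are real
constants, and each $G$ is symmetric in $\alpha,\beta$. A set of coefficients
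$G$ or $H$ is called \emph{null} if
$G^{\alpha\beta\gamma}\xi_\alpha\xi_\beta\xi_\gamma$, respectively
$H^{\alpha\beta}\xi_\alpha\xi_\beta$, vanishes on the cone
$\xi_0^2=\xi_1^2+\xi_2^2+\xi_3^2$. Our hypothesis is that
\begin{equation}\label{wn}
G_1^{11},\ G_1^{21},\ G_2^{22},\ H_1^{11},\ H_1^{12},\ H_1^{22},\ H_2^{22}
\ \text{ are null.}
\end{equation}
Thus a term may violate the null condition of Christodoulou \cite{Ch} and
Klainerman \cite{Kl86} only if it occurs in the second equation and involves
$u_1$. This is an instance of the weak null condition of Lindblad and
Rodnianski \cite{LR}. Hidano and Yokoyama \cite{HY1} obtained global solutions
for small, smooth, compactly supported data. Hidano and Zha \cite{HZ} then
showed that it is enough to assume $f_i\in L^6$ and smallness of
\begin{equation}\label{D}
D:=\sum_{i=1}^2\sum_{\substack{|a|+|b|+d\le3\\ d\le1}}
\bigl(\|\nabla\pa_x^a\Omega^b\Lambda^df_i\|_{L^2}
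+\|\pa_x^a\Omega^b\Lambda^dg_i\|_{L^2}\bigr),
\end{equation}
where $\Lambda=x\cdot\nabla$, $\Omega_{jk}=x_j\pa_k-x_k\pa_j$ and
$\Omega^b=\Omega_{12}^{b_1}\Omega_{13}^{b_2}\Omega_{23}^{b_3}$.
Our aim is a short proof of their theorem.

The statement needs some notation. Let $\Gamma$ consist of the \emph{light}
operators $\pa_\alpha$, $\Omega_{jk}$ and the \emph{heavy} operators
$S=t\pa_t+\Lambda$, $L_j=x_j\pa_t+t\pa_j$. A \emph{word} $A$ is a product of
$|A|\ge0$ elements of $\Gamma$, its letters. It is light if all its letters
are. Put
\begin{align*}
\cA&:=\{\text{words of length at most $3$ with at most one heavy letter}\},\\
\cY&:=\{\text{light words of length at most $2$}\}.
\end{align*}
Let $r=|x|$, $\omega_j=x_j/r$, $\omega_0=-1$ and $\jb s=\sqrt{1+s^2}$. The
derivatives tangent to the outgoing light cones are
$\gd_j=\pa_j+\omega_j\pa_t$, $j=1,2,3$. For $\eta>0$ and $0<\mu<1/2$ we define
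\[
\|w\|_T^2:=\esssup_{0<t<T}\|\pa w(t)\|_{L^2}^2
+\int_0^T\!\!\int_{\R^3}\biggl(\frac{|\gd w|^2}{\jb{t-r}^{1+2\eta}}
+\frac{|\pa w|^2+r^{-2}w^2}{(1+T)^{2\mu}\,r^{1-2\mu}}\biggr)dx\,dt .
\]

\begin{theorem}\label{main}
Assume \eqref{wn}, and let $\delta>0$, $\eta>0$, $0<\mu<1/2$. There are
constants $\varepsilon,C>0$ with the following property. If
$f_1,f_2\in L^6(\R^3)$ and $D<\varepsilon$, then the Cauchy problem for
\eqref{sys} has a solution $u\in C^2([0,\infty)\times\R^3)$ such that
\begin{equation}\label{bound}
\sum_{A\in\cA}\bigl(\|Au_1\|_T+(1+T)^{-\delta}\|Au_2\|_T\bigr)\le CD
\quad\text{for all }T>0 .
\end{equation}
It is unique among solutions whose derivatives of order at most two are
locally bounded.
\end{theorem}

\begin{remark}
This contains Theorem 1.2 of \cite{HZ}. The quantities $\mathcal N$,
$\mathcal G_T$ and $\mathcal L_T$ estimated there are built from the three
parts of $\|Au_i\|_t$, with $A\in\cA$ of the form $\pa_x^a\Omega^bS^d$ or
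$\pa_t\pa_x^a\Omega^bS^d$. The growth exponents $\mu+\delta$ and
$\mu+3\delta/2$ in $\mathcal L_T$ are improved to $\mu$ and $\mu+\delta$.
\end{remark}

The proof in \cite{HZ} combines the ghost weight of Alinhac \cite{Al1,Al2},
the Klainerman--Sideris inequality \cite{KS}, and a variable-coefficient
version \cite{HWY} of the space-time estimate of Keel, Smith and Sogge
\cite{KSS}. Space is divided at $r=(1+t)/2$, and the nonlinear terms are
estimated case by case with a long list of weighted $L^\infty$ and trace
norms. We know of no other proof in this generality. The $r^p$ method has been
applied to a wider class of weakly null systems by Keir \cite{Keir}, and to a
semilinear model of \eqref{sys} by Metcalfe and Stewart \cite{MSt}, under
stronger assumptions on the data. The proofs in \cite{FM,HY2,ZZ} concern the
standard null condition. Of these, the paper of Hidano and Yokoyama \cite{HY2}
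is the closest to ours, and the idea of allowing one heavy letter, either $S$
or $L_j$, is due to them.

We shorten the argument in three ways. First, we divide space at
$|t-r|\sim t^{3/4}$. In the zone around the light cone, the ghost weight and
the decay $r^{-1}$ control a null form, whichever factor carries $\gd$ or the
heavy letter. Outside this zone the null condition is not needed. Both zones
are handled by the ordinary Sobolev inequalities on shells of unit width.
Second, one multiplier controls all of $\|w\|_T$, so the nonlinear terms are
estimated only once. Third, $\pa_t$ is among the commuting operators, so higher
time derivatives have to be eliminated only at $t=0$.

Apart from the inequalities of Sobolev and Hardy, the proof quotes only the
classical local theory. One purpose of \cite{HZ} was to avoid the boosts $L_j$.
We need them for a single inequality, and Remark \ref{noboost} shows how to
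dispense with them.

Section 2 contains the product inequality and the linear estimate. The
quadratic terms are bounded in Section 3, and the a priori estimate is derived
in Section 4. Theorem \ref{main} is proved in Section 5. Constants implied by
$\lesssim$ depend only on $\delta,\eta,\mu$ and the coefficients of \eqref{sys}.

\section{Preliminaries}

We recall some standard algebra; compare \cite{Al2,Kl85}. The span of $\Gamma$
and the span of the light operators are closed under commutators, and $\pa_t$
commutes with the light operators. We have $\Box S=(S+2)\Box$, and the other
elements of $\Gamma$ commute with $\Box$. The identities
\[
(t^2-r^2)\pa_t=tS-\sum_kx_kL_k,\qquad
(t^2-r^2)\pa_j=tL_j-x_jS+\sum_kx_k\Omega_{jk}
\]
give
\begin{equation}\label{tr}
\jb{t-r}|\pa v|\lesssim\sum_{Z\in\Gamma}|Zv| .
\end{equation}

For $Z\in\Gamma$ we have $[Z,\pa_\alpha]=c_\alpha^\beta\pa_\beta$ with a
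constant matrix $c$. Hence
$G(v,w):=G^{\alpha\beta\gamma}(\pa_\gamma v)(\pa^2_{\alpha\beta}w)$ satisfies
\begin{equation}\label{leib}
ZG(v,w)=G(Zv,w)+G(v,Zw)+\tilde G(v,w).
\end{equation}
The cubic form of $\tilde G$ at $\xi$ is the derivative at $s=0$ of that of $G$
at $e^{sc}\xi$. Since $e^{sc}$ is a Lorentz transformation or a dilation,
$\tilde G$ is null if $G$ is. The same holds for
$H^{\alpha\beta}(\pa_\alpha v)(\pa_\beta w)$.

Put $q(v,w):=|\gd v||\pa w|+|\pa v||\gd w|$. If $G$ and $H$ are null, then
\begin{equation}\label{null}
\begin{aligned}
|H^{\alpha\beta}\pa_\alpha v\,\pa_\beta w|
+|G^{\alpha\beta\gamma}\omega_\alpha\pa_\gamma v\,\pa_\beta w|
&\lesssim q(v,w),\\
|G^{\alpha\beta\gamma}\pa^2_{\alpha\beta}v\,\pa_\gamma w|
+|G^{\alpha\beta\gamma}\pa^2_{\alpha\gamma}v\,\pa_\beta w|
&\lesssim q(\pa v,w),\\
|G^{\alpha\beta\gamma}\pa_\gamma v\,\pa_\alpha w\,\pa_\beta w|
&\lesssim q(v,w)|\pa w| .
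\end{aligned}
\end{equation}
To see this, insert $\pa_\alpha v=-\omega_\alpha\pa_tv+O(|\gd v|)$ and
$\pa^2_{\alpha\beta}v=\omega_\alpha\omega_\beta\pa_t^2v+O(|\gd\pa v|)$, and
likewise for $w$. The leading terms vanish because $(\omega_\alpha)$ lies on
the cone.

The product inequality is a variant of the Sobolev inequality on annuli used in
\cite{Kl85,KSS}. Let $\Sigma_n=\{n\le r<n+1\}$ for $n=0,1,2,\dots$, and set
\[
\|v\|_{j,p,0}:=\|v\|_{W^{j,p}(\Sigma_0)},\qquad
\|v\|_{j,p,n}:=\sum_{m+|b|\le j}\|\pa_r^m\Omega^bv\|_{L^p(\Sigma_n)}
\quad(n\ge1).
\]

\begin{lemma}\label{shell}
Let $0\le j,k\le3$. If $p=2$ and $j+k\ge2$, or if $p=6$ and $j+k\ge1$, then
\begin{equation}\label{prod}
\|vw\|_{L^2(\Sigma_n)}\lesssim\jb n^{-2/p}\|v\|_{j,p,n}\|w\|_{k,2,n}.
\end{equation}
Also $\|v\|_{L^\infty(\Sigma_n)}\lesssim\jb n^{-1/3}\|v\|_{1,6,n}$.
Finally, for $\mathsf d=\pa$ and $\mathsf d=\pa^2$, and for $\mathsf d=\gd$ if
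$n\ge1$,
\begin{equation}\label{comm}
\|\mathsf dv\|_{j,p,n}\lesssim
\sum_{Y\ \mathrm{light},\ |Y|\le j}\|\mathsf dYv\|_{L^p(\Sigma_n)} .
\end{equation}
\end{lemma}

\begin{proof}
On the unit ball and on $[0,1]\times\mathbb S^2$ we have $H^2\subset L^\infty$,
$W^{1,6}\subset L^\infty$ and $H^1\subset L^4\subset L^3$. By H\"older's
inequality, $\|vw\|_{L^2}\lesssim\|v\|_{W^{j,p}}\|w\|_{H^k}$ on both. For
$n\ge1$, identify $\Sigma_n$ with $[0,1)\times\mathbb S^2$ by
$x\mapsto(r-n,x/r)$. Then $\pa_r$ and the rotations become vector fields which
are independent of $n$ and span the tangent space, and $dx$ is comparable to
$n^2$ times the product measure. This gives the first two assertions.

For \eqref{comm}, note that the commutator of a rotation with a component of
$\mathsf d$ is a constant linear combination of components of $\mathsf d$.
Moreover $\pa_r\omega_l=0$, so that
$\pa_r^m\mathsf dv=\sum\omega_{l_1}\cdots\omega_{l_m}
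\mathsf d\,\pa_{l_1}\cdots\pa_{l_m}v$.
\end{proof}

The multiplier in the next lemma is the sum of Alinhac's \cite{Al1} and a
radial multiplier of the kind introduced by Rodnianski \cite[Appendix]{St} and
developed in \cite{MS,HWY,Wa}. A related combination of the ghost weight with
the $r^p$ multiplier appears in \cite{MR}.

\begin{lemma}\label{lin}
There is $c_0=c_0(\eta,\mu)>0$ such that the following holds. Let $w$ and
$h^{\alpha\beta}=h^{\beta\alpha}$ be smooth on $[0,T]\times\R^3$, with $w$
compactly supported and $|h|\le c_0$. Put
$P=\Box+h^{\alpha\beta}\pa^2_{\alpha\beta}$, and suppose that
\begin{equation}\label{hyp}
\begin{aligned}
|Pw|+|(\pa_\alpha h^{\alpha\beta})\pa_\beta w|
+|\omega_\alpha h^{\alpha\beta}\pa_\beta w|&\le\Phi,\\
|h^{\alpha\beta}\pa_\alpha w\,\pa_\beta w|
+|(\pa h^{\alpha\beta})\pa_\alpha w\,\pa_\beta w|&\le\Phi|\pa w| .
\end{aligned}
\end{equation}
Then $\|w\|_T\lesssim\|\pa w(0)\|_{L^2}+\int_0^T\|\Phi(t)\|_{L^2}\,dt$.
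\end{lemma}

\begin{proof}
Let $W=(|\pa w|^2+r^{-2}w^2)^{1/2}$. Hardy's inequality
$\|w/r\|_{L^2}\le2\|\nabla w\|_{L^2}$ gives
$\|W\|_{L^2}\lesssim\|\pa w\|_{L^2}$. Define
\[
\theta=4+\int_{t-r}^\infty\frac{ds}{\jb s^{1+2\eta}},\quad
\varphi=\Bigl(\frac r{r+1+T}\Bigr)^{2\mu},\quad
\psi=\frac\varphi r,\quad
\rho=\frac{r^{2\mu-1}}{(1+T)^{2\mu}} .
\]
From $\varphi'=2\mu(1+T)r^{2\mu-1}(r+1+T)^{-2\mu-1}$ we read off
\begin{equation}\label{phi}
0\le\varphi'\le\psi\le\rho,\qquad
-\varphi''\ge(1-2\mu)\frac{\varphi'}r,\qquad
\rho\le\frac2\mu\varphi'+\frac1{1+T}.
\end{equation}
For the last inequality, consider $r\le1+T$ and $r\ge1+T$ separately.

Let $X=X^\gamma\pa_\gamma=\theta\pa_t+\varphi\pa_r$. We multiply $Pw$ by
$Xw+\psi w$. The flat part is
\begin{align*}
(\Box w)(Xw+\psi w)
={}&\pa_t\Bigl\{\frac\theta2|\pa w|^2+\pa_tw\,(\varphi\pa_rw+\psi w)\Bigr\}\\
&-\nabla\cdot\Bigl\{(Xw+\psi w)\nabla w
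+\frac{\psi x}2\bigl((\pa_tw)^2-|\nabla w|^2\bigr)
-\frac{w^2}2\nabla\psi\Bigr\}+I_0,
\end{align*}
where, by \eqref{phi},
\begin{align*}
I_0&=\frac{|\gd w|^2}{2\jb{t-r}^{1+2\eta}}+\frac{\varphi'}2|\pa w|^2
+(\psi-\varphi')\bigl(|\nabla w|^2-(\pa_rw)^2\bigr)-\frac{\varphi''}{2r}w^2\\
&\gtrsim\jb{t-r}^{-1-2\eta}|\gd w|^2+\varphi'W^2 .
\end{align*}
The remaining part is
\[
(h^{\alpha\beta}\pa^2_{\alpha\beta}w)(Xw+\psi w)
=\pa_\alpha\Bigl\{h^{\alpha\beta}\pa_\beta w\,(Xw+\psi w)
-\frac12X^\alpha h^{\beta\gamma}\pa_\beta w\,\pa_\gamma w\Bigr\}+I_1,
\]
where
\begin{align*}
I_1={}&-(\pa_\alpha h^{\alpha\beta})\pa_\beta w\,(Xw+\psi w)
+\tfrac12(Xh^{\alpha\beta})\pa_\alpha w\,\pa_\beta w\\
&+\tfrac12(\pa_\gamma X^\gamma)h^{\alpha\beta}\pa_\alpha w\,\pa_\beta w
-h^{\alpha\beta}\pa_\beta w\,
\bigl((\pa_\alpha X^\gamma)\pa_\gamma w+\pa_\alpha(\psi w)\bigr).
\end{align*}
Since $\theta$ and $\varphi$ are bounded, the first line is $O(\Phi W)$ by
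\eqref{hyp}. So are the terms of the second line in which $X^0=\theta$ is
differentiated, because $\pa_\alpha\theta=\omega_\alpha\jb{t-r}^{-1-2\eta}$.
The other terms are $O(c_0\rho W^2)$, because
$|\nabla X^j|+\psi+r|\nabla\psi|\lesssim\rho$ for $j=1,2,3$.

Add the two identities and integrate over $(0,t)\times\R^3$, where $t\le T$.
The spatial fluxes are $O(r^{2\mu-2})$ as $r\to0$, so the origin contributes
nothing. We have $\theta\ge4$ and, by Hardy's inequality,
\[
\int|\pa_tw\,(\varphi\pa_rw+\psi w)|\,dx\le\tfrac32\|\pa w\|_{L^2}^2 .
\]
Hence, for small $c_0$, the boundary term on each time slice is comparable to
$\|\pa w\|_{L^2}^2$. Taking the supremum in $t$ and using the last inequality
of \eqref{phi}, we obtain
\[
\|w\|_T^2\lesssim\|\pa w(0)\|_{L^2}^2
+\|w\|_T\int_0^T\|\Phi\|_{L^2}\,dt+c_0\|w\|_T^2 .
\]
As $\|w\|_T$ is finite, the lemma follows if $c_0$ is small.
\end{proof}

Increasing $\eta$ or $\mu$ increases $\|w\|_T$ by at most a constant factor,
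provided $w(t)\in L^6$, as will always be the case. For $\mu$ this follows from
Hardy's inequality and
\[
(1+T)^{-2\mu'}r^{2\mu'-1}\le(1+T)^{-2\mu}r^{2\mu-1}+(1+T)^{-1},
\qquad\mu\le\mu'<1/2 .
\]
We may therefore assume from now on that
\begin{equation}\label{par}
\delta\le1/40,\qquad\eta\le1/18,\qquad\mu\le1/6 .
\end{equation}

\section{Bounds for the quadratic terms}

In this section $t$ is fixed, and $u=(u_1,u_2)$ is any smooth function with
compact support in $x$. Put
\[
U=\sum_{A\in\cA}|\pa Au|,\quad
\bar U=\sum_{A\in\cA}|\gd Au|,\quad
N=\|U\|_{L^2},\quad
N_1=\sum_{A\in\cA}\|\pa Au_1\|_{L^2}.
\]
If $Z\in\Gamma$ and $Y\in\cY$, then $ZY\in\cA$, and so
$\|ZYu\|_{L^6}+\|Z\pa Yu\|_{L^2}\lesssim N$ by the Sobolev inequality.
Thus \eqref{tr} yields
\begin{equation}\label{M}
M:=\sum_{Y\in\cY}\bigl(\|\jb{t-r}\pa Yu\|_{L^6}
+\|\jb{t-r}\pa^2Yu\|_{L^2}\bigr)\lesssim N .
\end{equation}

Let $\cP$ be the set of pairs $(B,B')\in\cA\times\cA$ such that
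\[
|B|+|B'|\le4,\qquad B=Y\ \text{ or }\ B=\pa_\alpha Y\
\text{ for some }Y\in\cY\text{ and some }\alpha .
\]
All quadratic terms will be majorized by
\begin{gather*}
F=\sum_{\cP}|\pa Bu||\pa B'u|,\qquad Q=\sum_{\cP}q(Bu,B'u),\\
R=\sum_{\cP}\bigl(|\pa Bu_1||\pa B'u|+|\pa Bu||\pa B'u_1|\bigr).
\end{gather*}
Here $Q$ accounts for the null terms and $R$ for the others. Clearly
$Q+R\lesssim F$.

\begin{lemma}\label{weights}
We have
\begin{align}
&\|\jb rF\|_{L^2}\lesssim N^2,\qquad
\|\jb rR\|_{L^2}\lesssim N_1N,\label{a}\\
&\|r\jb{t-r}^{-5/9}Q\|_{L^2(r\ge1)}
\lesssim N\|\jb{t-r}^{-5/9}\bar U\|_{L^2},\label{b}\\
&\|\jb{t-r}F\|_{L^2}\lesssim M\|r^{-1/3}U\|_{L^2},\label{c}\\
&\|\pa u\|_{L^\infty}\lesssim(1+t)^{-1/3}M .\label{d}
\end{align}
\end{lemma}

\begin{proof}
On $\Sigma_n$ the weights $\jb r$ and $\jb{t-r}$ are comparable to $\jb n$ and
$\jb{t-n}$. We estimate on each shell and then sum the squares over $n$.

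Let $(B,B')\in\cP$, and apply \eqref{prod} with $p=2$, $j=3-|B|$ and
$k=3-|B'|$, so that $j+k\ge2$. The words produced by \eqref{comm} belong to
$\cA$. Therefore
\begin{gather*}
\jb n\|F\|_{L^2(\Sigma_n)}\lesssim N\|U\|_{L^2(\Sigma_n)},\qquad
\jb n\|R\|_{L^2(\Sigma_n)}\lesssim N_1\|U\|_{L^2(\Sigma_n)},\\
\jb n\|Q\|_{L^2(\Sigma_n)}\lesssim N\|\bar U\|_{L^2(\Sigma_n)}\quad(n\ge1).
\end{gather*}
This proves \eqref{a} and \eqref{b}.

For \eqref{c}, keep $k=3-|B'|$ and take $j=2-|Y|$. If $B=Y$, then $j+k\ge1$ and
we choose $p=6$. If $B=\pa_\alpha Y$, then $j+k\ge2$ and we choose $p=2$. In
both cases \eqref{comm} gives $\|\pa Bu\|_{j,p,n}\lesssim\jb{t-n}^{-1}M$. Hence
\[
\jb{t-n}\|F\|_{L^2(\Sigma_n)}\lesssim M\jb n^{-1/3}\|U\|_{L^2(\Sigma_n)},
\]
which proves \eqref{c}. In the same way, the $L^\infty$ bound of Lemma
\ref{shell} gives $|\pa u|\lesssim\jb n^{-1/3}\jb{t-n}^{-1}M$ on $\Sigma_n$, and
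\eqref{d} follows.
\end{proof}

\begin{proposition}\label{quad}
Let
\[
K=(1+t)^{-7/12}\|\jb{t-r}^{-5/9}\bar U\|_{L^2}
+(1+t)^{-3/4}\|r^{-1/3}U\|_{L^2}.
\]
Then $\|Q\|_{L^2}\lesssim NK$ and $\|R\|_{L^2}\lesssim NK+(1+t)^{-1}N_1N$.
\end{proposition}

\begin{proof}
On the set where $1+|t-r|>\frac12(1+t)^{3/4}$, use $Q+R\lesssim F$, \eqref{c}
and \eqref{M}. At any point of the complement we have $r\ge(1+t)/2\ge1$ and
$r\jb{t-r}^{-5/9}\gtrsim(1+t)^{7/12}$. There we use \eqref{b} for $Q$ and
\eqref{a} for $R$.
\end{proof}

\section{Energy and space-time $L^2$ estimates of $u_1$ and $u_2$}

Let $u$ now be a smooth, compactly supported solution of \eqref{sys} on
$[0,T]\times\R^3$. Put
\[
\cE(T)=\sup_{0\le t\le T}\sum_{A\in\cA}
\bigl(\|Au_1\|_t+(1+t)^{-\delta}\|Au_2\|_t\bigr),
\]
where $\|w\|_0=\|\pa w(0)\|_{L^2}$. This is a continuous function of $T$.

\begin{proposition}\label{apriori}
There are constants $\varepsilon_1>0$ and $C_1\ge1$, independent of $u$ and
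$T$, such that $\cE(T)\le\varepsilon_1$ implies $\cE(T)\le C_1\cE(0)$.
\end{proposition}

\begin{proof}
Write $\cE=\cE(T)$, and set
\[
h_i^{\alpha\beta}=\sum_kG_i^{ki,\alpha\beta\gamma}\pa_\gamma u_k,\qquad
P_i=\Box+h_i^{\alpha\beta}\pa^2_{\alpha\beta}.
\]
For $t\le T$ we have $N_1\le\cE$ and $N\le(1+t)^\delta\cE$. By \eqref{M} and
\eqref{d},
\begin{equation}\label{small}
\|\pa u(t)\|_{L^\infty}\lesssim\cE .
\end{equation}
Thus $|h_i|\le c_0$ if $\varepsilon_1$ is small.

Let $A\in\cA$. By repeated use of \eqref{leib}, $P_iAu_i$ is a finite sum of
terms
\begin{equation}\label{terms}
\tilde G^{\alpha\beta\gamma}(\pa_\gamma A'u_k)(\pa^2_{\alpha\beta}A''u_i)
\ \text{ with }|A''|<|A|,\qquad
\tilde H^{\alpha\beta}(\pa_\alpha A'u_k)(\pa_\beta A''u_l),
\end{equation}
where $A'$ and $A''$ are disjoint subwords of $A$. By \eqref{wn}, the
coefficients are null unless $i=2$ and $k=1$. One of the words $A',A''$ belongs
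to $\cY$: if one of them contains a heavy letter, take the other, and otherwise
take the shorter. Hence the pair $(A',\pa_\beta A'')$, respectively $(A',A'')$,
belongs to $\cP$ after a possible interchange. By \eqref{null},
\begin{equation}\label{PA}
|P_1Au_1|\lesssim Q,\qquad|P_2Au_2|\lesssim Q+R .
\end{equation}
The pairs $(\mathrm{id},A)$ and $(\pa_\alpha,A)$ also belong to $\cP$. We can
therefore bound the remaining expressions in \eqref{hyp}, with $h=h_i$ and
$w=Au_i$, using \eqref{null} and $Q$ for the null coefficients, and $R$ for
$G_2^{12}$. So \eqref{hyp} holds with $\Phi=CQ$ if $i=1$, and with
$\Phi=C(Q+R)$ if $i=2$. Lemma \ref{lin} and Proposition \ref{quad} give, for
$t\le T$,
\begin{equation}\label{two}
\begin{aligned}
\|Au_1\|_t&\lesssim\cE(0)+\int_0^TNK\,d\tau,\\
\|Au_2\|_t&\lesssim\cE(0)+\int_0^TNK\,d\tau
+\cE^2\int_0^t(1+\tau)^{\delta-1}d\tau .
\end{aligned}
\end{equation}

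As in \cite{So,HZ}, we sum over the dyadic intervals
$J_m=\{\tau\in[0,T]:2^m\le1+\tau\le2^{m+1}\}$. The weights in $K$ correspond to
$\eta=1/18$ and $\mu=1/6$. By \eqref{par}, the norms $\|Au_i\|_t$ at the right
endpoint of $J_m$ therefore give
\[
\|\jb{\tau-r}^{-5/9}\bar U\|_{L^2(J_m\times\R^3)}
+2^{-m/6}\|r^{-1/3}U\|_{L^2(J_m\times\R^3)}\lesssim2^{m\delta}\cE .
\]
Since $3/4-1/6=7/12$, the Schwarz inequality yields
\begin{equation}\label{dyadic}
\int_0^TNK\,d\tau\lesssim\cE^2\sum_{m\ge0}2^{m(2\delta+1/2-7/12)}
\lesssim\cE^2 .
\end{equation}
The last integral in \eqref{two} is at most $\delta^{-1}(1+t)^\delta$. We
conclude that $\cE\lesssim\cE(0)+\cE^2$, and the last term is absorbed if
$\varepsilon_1$ is small.
\end{proof}

\section{Proof of Theorem \ref{main}}

For small $|\pa u|$, \eqref{sys} is a quasi-linear symmetric hyperbolic system
for $\pa u$. The classical local theory (see \cite[Chapter 2]{Ma},
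\cite[Chapter 5]{Ra}) and the finite speed of propagation provide a constant
$c_1>0$ with the following property. Data in $C_0^\infty$ with
$|\pa u(0)|\le c_1$ have a smooth solution on a maximal interval $[0,T_*)$,
compactly supported in $[0,T]\times\R^3$ for each $T<T_*$. If $T_*<\infty$ and
$|\pa u|\le c_1$ throughout, then $\|\pa u(t)\|_{H^3}$ is unbounded. Note that
$|\pa u(0)|\lesssim D$.

\begin{lemma}\label{data}
For data in $C_0^\infty$ with $D$ sufficiently small, $\cE(0)\lesssim D$.
\end{lemma}

\begin{proof}
All functions are evaluated at $t=0$, where $\cE(0)\lesssim N$. Moving the heavy
letter, if any, to the left, we write each nonempty $A\in\cA$ as a linear
combination of words $ZY$ with $Z\in\Gamma$, $Y\in\cY$. Since
$|Zv|\lesssim\jb r|\pa v|$ at $t=0$, commuting $\pa$ with $Z$ gives
\[
N\lesssim\|\pa u\|_{L^2}+\sum_{Y\in\cY}\|\jb r\pa^2Yu\|_{L^2}.
\]
By $\pa_t^2=\Delta+\Box$, each component of $\pa^2Yu$ is a linear combination of
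terms $\pa_j\pa_\alpha\pa_x^a\Omega^bu$ with $j\ge1$, $|a|+|b|\le2$, and terms
$\Box Y'u$ with $Y'\in\cY$. The former contribute $O(D)$, because
\[
\jb r^2|\nabla v|^2=|\nabla v|^2+(\Lambda v)^2+\sum_{j<k}(\Omega_{jk}v)^2 .
\]
The latter are $O(F)$. Indeed, \eqref{PA} required no smallness, and
$|h_i^{\alpha\beta}\pa^2_{\alpha\beta}Y'u_i|\lesssim F$ because
$(\pa_\beta Y',\mathrm{id})\in\cP$. Thus \eqref{a} gives $N\le C(D+N^2)$.

The same inequality holds for the data $\lambda(f_i,g_i)$, $0\le\lambda\le1$.
The corresponding $N$ vanishes at $\lambda=0$. It is continuous in $\lambda$,
since \eqref{sys} expresses all derivatives of $u$ at $t=0$ as polynomials in
$(1+h_i^{00})^{-1}$ and derivatives of the data. If $0<4C^2D<1$, the inequality
excludes the value $N=2CD$. Hence $N\le2CD$ at $\lambda=1$.
\end{proof}

\noindent\textbf{Smooth data.}
Let the data be in $C_0^\infty$, with $D$ so small that
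$C_1\cE(0)<\varepsilon_1$. By Proposition \ref{apriori}, Lemma \ref{data} and
continuity, $\cE(T)\le C_1\cE(0)\lesssim D$ for all $T<T_*$. For small $D$,
\eqref{small} gives $|\pa u|\le c_1$. Moreover
\begin{equation}\label{H3}
\|\pa u(t)\|_{H^3}+\|\pa^2u(t)\|_{H^2}\lesssim N\lesssim(1+t)^\delta D .
\end{equation}
Hence $T_*=\infty$, and \eqref{bound} holds.

\medskip\noindent\textbf{Differences of solutions.}
Let $u$ and $u'$ be solutions, with $\|\pa u\|_{L^\infty}$ small. Suppose that
their first and second derivatives are bounded by $\kappa$ on the truncated
cone $\{0\le t\le T,\ r\le\ell-2t\}$. With $P_i$ formed from $u$, we have there
\[
|P_i(u_i-u_i')|\lesssim\kappa|\pa(u-u')|,\qquad|\pa h_i|\lesssim\kappa .
\]
The lateral boundary is space-like for $P_i$, since $h_i$ is small. The
ordinary energy inequality and Gronwall's lemma give
\begin{equation}\label{diff}
\|\pa(u-u')(t)\|_{L^2(r<\ell-2t)}\lesssim
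e^{C\kappa t}\|\pa(u-u')(0)\|_{L^2(r<\ell)},\qquad t\le T .
\end{equation}

\medskip\noindent\textbf{General data.}
We first approximate the data in the norm \eqref{D} by $C_0^\infty$ data. Let
$\chi_m=\chi(x/m)$, where $\chi\in C_0^\infty$ equals $1$ for $r\le1$, and let
$V=\pa_x^a\Omega^b\Lambda^d$ be as in \eqref{D}. The functions $V(1-\chi_m)$ and
$r\nabla V(1-\chi_m)$ are uniformly bounded and vanish for $r<m$. Also
$r^{-1}Vf_i\in L^2(r>1)$. For $V=\mathrm{id}$ this is Hardy's inequality, which
applies because $f_i\in L^6$. Otherwise $|Vf_i|\lesssim\jb r|\nabla V'f_i|$,
where $V'$ is $V$ without its first factor. By the Leibniz rule and dominated
convergence, $\chi_m(f_i,g_i)\to(f_i,g_i)$ in the norm \eqref{D}. For data
supported in a fixed ball this norm is equivalent to that of $H^4\times H^3$,
so mollification completes the approximation.

Let $u^{(m)}$ be the global solutions with the approximating data, and fix $T$.
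By \eqref{H3}, we may apply \eqref{diff} with $\kappa$ independent of $m$ and
$\ell$. Letting $\ell\to\infty$, we see that $\pa u^{(m)}$ converges in
$C([0,T];L^2)$, and hence $u^{(m)}$ converges in $C([0,T];L^6)$. By
interpolation with \eqref{H3}, $\pa u^{(m)}$ converges in $C([0,T];H^s)$ for
every $s<3$. Thus $u^{(m)}$, $\pa u^{(m)}$ and $\nabla\pa u^{(m)}$ converge
uniformly on $[0,T]\times\R^3$, and by \eqref{sys} so does $\pa_t^2u^{(m)}$.

The limit $u$ is a global $C^2$ solution with the given data, and
$|\pa u|\lesssim D$. For $A\in\cA$, the functions $Au^{(m)}$ and $\pa Au^{(m)}$
converge weakly-$*$ to $Au$ and $\pa Au$ in $L^\infty(0,T;L^6)$ and
$L^\infty(0,T;L^2)$, respectively. So \eqref{bound} follows by lower
semicontinuity of the norms. Uniqueness follows from \eqref{diff}, as $\ell$
and $T$ are arbitrary. This proves Theorem \ref{main}. \qed

\begin{remark}\label{noboost}
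Suppose that the $L_j$ are removed from $\Gamma$. The resulting statement still
contains Theorem 1.2 of \cite{HZ}, and the only step of the proof that is lost
is $M\lesssim N$. As in \cite{HZ}, one can use instead the inequality of
Klainerman and Sideris \cite{KS},
\[
\|\jb{t-r}\nabla\pa v\|_{L^2}\lesssim
\|\pa v\|_{L^2}+\sum_{Z\in\Gamma}\|\pa Zv\|_{L^2}+t\|\Box v\|_{L^2},
\]
valid for smooth $v$ with compact support in $x$. With $\pa_t^2=\Delta+\Box$ and
the Sobolev inequality, it gives
$M\lesssim N+\sum_{Y\in\cY}\|(1+t+r)\Box Yu\|_{L^2}$.

The shells with $n\ge t/2$ contribute $O(N^2)$, by $|\Box Yu|\lesssim F$ and
\eqref{a}. On the other shells $\jb{t-r}\gtrsim1+t$. The function $\Box Yu$ is a
sum of products $\pa Y'u\,\pa Y''u$ and $\pa Y'u\,\pa^2Y''u$, with $Y',Y''$ light
and $|Y'|+|Y''|\le2$. For the first kind we use H\"older's inequality, with both
factors in $L^6$, on a ball of radius $O(1+t)$. For the second we use
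\eqref{prod} with $p=6$, $j=2-|Y'|$ and $k=2-|Y''|$. This yields
\[
M\lesssim N+N^2+(1+t)^{-1/2}M^2,
\]
where the last term is absent at $t=0$. If $\cE(T)$ is small, continuity of
$(1+t)^{-2\delta}M$ in $t$ shows that $M\lesssim(1+t)^{2\delta}\cE(T)$ on
$[0,T]$. Then \eqref{small} remains true, Proposition \ref{quad} holds with
$(N+M)K$ in place of $NK$, and $2\delta$ becomes $3\delta$ in \eqref{dyadic}.
Since $3\delta<1/12$, the rest of the proof is unchanged.
\end{remark}

\end{document}
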